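\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\usepackage{parskip}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sur}{\operatorname{Sur}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rank}{\operatorname{rank}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

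\title[Universality for nearly-symmetric matrices]{A Short Proof of Cohen-Lenstra Universality for Nearly-Symmetric Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Gorokhovsky's theorem that the cokernel of a random matrix $X$ with prescribed alternating part $X-X^\intercal$ of growing rank is asymptotically Cohen-Lenstra distributed. We recover the general moment formula behind the theorem, together with its error term, from a single Fourier expansion. The computation is self-contained. In particular, it does not use Wood's estimates for symmetric matrices, and her formula for their moments comes out as a special case.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns cokernels of large random matrices, which serve in arithmetic statistics as models for class groups. For odd $p$, Cohen and Lenstra \cite{CL84} predicted that the $p$-part of the class group of an imaginary quadratic field behaves like the random finite abelian $p$-group $\Gamma_{CL}^{(p)}$ with
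\[
\PP[\Gamma_{CL}^{(p)}\cong G]=\frac{1}{|\Aut(G)|}\prod_{k=1}^\infty(1-p^{-k}).
\]
Friedman and Washington \cite{FW89} obtained this law from Haar-random $p$-adic matrices, and Wood \cite{Woo19} showed that independent entries satisfying a mild non-concentration condition are enough. Symmetric matrices have a different universal limit \cite{Woo17}. Gorokhovsky \cite{Gor26} discovered that a very small departure from symmetry brings the Cohen-Lenstra law back. His model is the following.

\begin{definition}
Let $R$ be $\Z$, $\widehat\Z$, $\Z_p$, or $\Z/a\Z$, and let $\varepsilon>0$. A random element of $R$ is \textit{$\varepsilon$-balanced} if each coset of each maximal ideal has probability at most $1-\varepsilon$. Given a fixed alternating matrix $C$ over $R$, an \textit{$\varepsilon$-balanced $C$-symmetric matrix} is a random matrix $X$ with $X-X^\intercal=C$ whose entries $X_{ij}$, $i\le j$, are independent and $\varepsilon$-balanced.
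\end{definition}

Our aim is a simple proof of his main theorem:

\begin{theorem}[{\cite[Theorem 1.2]{Gor26}}]\label{thm:intro-result}
Fix $\varepsilon>0$, and let $X_n$ be an $\varepsilon$-balanced $C_n$-symmetric $n\times n$ matrix over $\Z_p$. If $\rank(C_n\bmod p)\to\infty$, then every finite abelian $p$-group $G$ satisfies
\[
\lim_{n\to\infty}\PP[\coker(X_n)\cong G]=\frac{1}{|\Aut(G)|}\prod_{k=1}^\infty(1-p^{-k}).
\]
\end{theorem}

As in \cite{Gor26}, this is deduced from a more general statement about moments.

\begin{theorem}[{\cite[Theorem 1.3]{Gor26}}]\label{thm:intro-moments}
Fix $\varepsilon>0$, an integer $h$, and a ring $R$ as above. Let $X_n$ be an $\varepsilon$-balanced $C_n$-symmetric $n\times n$ matrix over $R$. Suppose that $C_n=hB_n$, where $\coker(B_n)$ is generated over $R$ by $g_n$ elements and $n-g_n\to\infty$. Then every finite $R$-module $G$ satisfies
\[
\lim_{n\to\infty}\E[\#\Sur(\coker(X_n),G)]=|\wedge^2(G[h])|.
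\]
\end{theorem}

We also recover the effective version, with error $O(e^{-cn}+2^{g_n-n})$; see Theorem~\ref{thm:effective}. The moment computation assumes nothing beyond character theory of finite abelian groups. The one outside result we use is Wood's general theorem that moments determine the limiting law. It enters, just as in \cite{Gor26}, only in the passage from moments to distributions.

The original proof examines the maps $F\colon R^n\to G$ one at a time. For those which are \textit{codes}, it invokes Wood's estimate for symmetric matrices \cite[Lemma 4.1]{Woo17}, and for the rest it adapts her stratification by \textit{depth} \cite[Section 5]{Woo17}. It must then find the proportion of $F$ that annihilate some $C$-symmetric matrix. This takes a criterion in Smith normal form, an equidistribution result for random alternating forms, and a chain of conditional probabilities.

We need none of these steps. We sum over $F$ and its Fourier dual variable together, so that the moment becomes a sum over $n$-tuples in the quadratic module $G\oplus G^*$. The isotropic tuples contribute one Gauss sum for each alternating form $\alpha$ on $G$. That sum equals $1$ if $h\alpha=0$, and a single translation shows that it is small otherwise. All other tuples are handled by one dichotomy (Lemma~\ref{lem:count}). If the frequent values of a tuple generate a small subgroup, then there are few such tuples. If they generate a large subgroup, then its orthogonal complement is small, and every coordinate outside that complement costs an exponentially small factor.

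Several ingredients come from earlier work. Fourier inversion in this setting, the elementary Lemma~\ref{lem:character}, and the appearance of $\wedge^2G$ among the Fourier coefficients go back to Wood \cite{Woo17}. The closest precedent is the work of Jung, Lee, and Yu \cite{JLY26}. For $C=0$, they use the same expansion over tuples (for Hom-moments) and identify its main term through isotropic subgroups and alternating forms; our Lemma~\ref{lem:isotropic} is a special case of their correspondence. Their error analysis reaches sparse matrices with $\varepsilon$ of order $\log n/n$, which ours does not, but it runs through several cases and its conclusion is an $o(1)$ bound. The subgroup generated by frequent values is a relative of Wood's notion of depth, and the translation argument is the usual way to bound a Gauss sum. What we add is the two-case proof of an exponential error bound for fixed $\varepsilon$, and the observation that $C$ enters the expansion only through a phase.

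Over finite fields, $C$-symmetric matrices were studied earlier in connection with $4$-ranks of class groups; see Gerth \cite{Ger84}, Koymans and Pagano \cite{KP20}, and Gorokhovsky and Liu \cite{GL26}.

The paper proceeds as follows. Section~\ref{sect:notation} fixes notation, and Section~\ref{sect:background} recalls the moment method. In Section~\ref{sect:reduction}, we express the moments through Gauss sums. In Section~\ref{sect:gauss}, we estimate those sums and deduce the theorems above. Section~\ref{sect:examples} contains two examples.

\section{Notation and Terminology}\label{sect:notation}

We write $\Sur(A,G)$ for the set of surjective homomorphisms $A\to G$, and $G[h]$ for the kernel of multiplication by $h$ on $G$. The cokernel of an $n\times n$ matrix over $R$ is the quotient of $R^n$ by the span of its columns. Alternating matrices have zero diagonal.

Unless stated otherwise, $R=\Z/a\Z$ for a positive integer $a$, and $G$ is a finite abelian group killed by $a$. We put $\psi(x)=\exp(2\pi\sqrt{-1}\,x/a)$ for $x\in R$, and $G^*=\Hom(G,R)$. The characters of $G$ are the maps $\psi\circ\phi$ with $\phi\in G^*$.

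Let $\Alt(G)$ be the group of bilinear maps $\alpha\colon G\times G\to R$ with $\alpha(y,y)=0$ for all $y$. If $G=\bigoplus_i\Z/d_i\Z$, then both $\Alt(G)$ and $\wedge^2G$ are isomorphic to $\bigoplus_{i<j}\Z/\gcd(d_i,d_j)\Z$. Hence
\begin{equation}\label{eq:torsion}
\#\{\alpha\in\Alt(G): h\alpha=0\}=\prod_{i<j}\gcd(d_i,d_j,h)=|\wedge^2(G[h])|.
\end{equation}

The letters $K$ and $c$ denote positive constants, which may change from line to line and depend only on $a$, $G$, and $\varepsilon$.

\section{Background on Moments and Balanced Entries}\label{sect:background}

The \textit{$G$-moment} of a random group $\Gamma$ is $\E[\#\Sur(\Gamma,G)]$. We use the following form of the fact that the Cohen-Lenstra law is characterized by having all moments equal to $1$.

\begin{theorem}[{\cite[Theorem 3.1 and Lemma 3.2]{Woo19}}]\label{thm:wood}
Let $\Gamma_n$ be random finite abelian groups killed by $a$. Suppose that $\E[\#\Sur(\Gamma_n,G)]\to1$ for every finite abelian group $G$ killed by $a$. Then for every such $G$,
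\[
\lim_{n\to\infty}\PP[\Gamma_n\cong G]=\PP\Big[\prod_{p\mid a}\Gamma_{CL}^{(p)}\otimes\Z/a\Z\cong G\Big],
\]
where the groups $\Gamma_{CL}^{(p)}$ are independent.
\end{theorem}

Balancedness enters only through the next standard estimate. Put $\rho=\exp(-4\varepsilon/a^2)<1$.

\begin{lemma}[cf.\ {\cite[Lemma 4.2]{Woo17}}]\label{lem:character}
If $\xi\in R$ is $\varepsilon$-balanced and $s\in R$ is nonzero, then $|\E[\psi(s\xi)]|\le\rho$.
\end{lemma}

\begin{proof}
Let $\xi'$ be an independent copy of $\xi$. The annihilator of $s$ lies in a maximal ideal, so $s(\xi-\xi')\ne0$ with probability at least $\varepsilon$. Therefore
\[
|\E[\psi(s\xi)]|^2=\E[\operatorname{Re}\psi(s(\xi-\xi'))]\le1-\varepsilon\big(1-\cos(2\pi/a)\big)\le1-8\varepsilon/a^2\le\rho^2.\qedhere
\]
\end{proof}

\section{Reduction to Gauss Sums}\label{sect:reduction}

Let $V=G\oplus G^*$, with the quadratic form $q(f,\phi)=\phi(f)$. Its polarization $b(x,y)=q(x+y)-q(x)-q(y)$ is the symmetric bilinear form
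\[
b\big((f,\phi),(f',\phi')\big)=\phi(f')+\phi'(f).
\]
This form is nondegenerate, so $|H||H^\perp|=|V|=|G|^2$ for every subgroup $H\le V$. For a tuple $v=(v_1,\dots,v_n)\in V^n$, we write $v_i=(f_i,\phi_i)$ and set
\[
N(v)=\#\{i:q(v_i)\ne0\}+\#\{(i,j):i<j,\ b(v_i,v_j)\ne0\}.
\]
We first describe the tuples with $N(v)=0$, and then show that the others are negligible.

\begin{lemma}\label{lem:isotropic}
Suppose $f_1,\dots,f_n$ generate $G$. Then $N(v)=0$ if and only if there is $\alpha\in\Alt(G)$ with $\phi_i=\alpha(\,\cdot\,,f_i)$ for all $i$. Such an $\alpha$ is unique.
\end{lemma}

\begin{proof}
The ``if'' direction and the uniqueness are immediate. If $N(v)=0$, then $q$, and hence $b$, vanishes on the subgroup $L$ generated by the $v_i$. This subgroup projects onto $G$. If $(0,\phi)\in L$, then $\phi(f_i)=b((0,\phi),v_i)=0$ for all $i$, so $\phi=0$. Thus $L$ is the graph of a homomorphism $G\to G^*$, which we write as $y\mapsto\alpha(\,\cdot\,,y)$. The vanishing of $q$ on $L$ says that $\alpha(y,y)=0$ for all $y$.
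\end{proof}

\begin{lemma}\label{lem:count}
We have $\displaystyle\sum_{v\in V^n,\ N(v)>0}\rho^{N(v)}\le Ke^{-cn}|G|^n$.
\end{lemma}

\begin{proof}
Put $m=|G|$. For a subgroup $U\le V$, let $k_U(v)$ be the number of indices $i$ with $v_i\notin U$. Summing coordinate by coordinate, for $\lambda>0$ we have
\begin{equation}\label{eq:generating}
\sum_{v\in V^n}\lambda^{k_U(v)}\le(|U|+\lambda m^2)^n.
\end{equation}
Fix $\delta>0$ so small that $(2m^2)^{m^2\delta}(m-\frac12)<m$, and let $t=\lfloor\delta n\rfloor$. Call an element of $V$ \textit{frequent} if it occurs more than $t$ times in $v$. Since $V$ has boundedly many subgroups, we may fix $H\le V$ and sum only over those $v$ with $N(v)>0$ whose frequent elements generate $H$.

\textit{Case 1: $|H|<m$.} Each element outside $H$ occurs at most $t$ times, so $k_H(v)\le m^2\delta n$. By \eqref{eq:generating} with $U=H$ and $\lambda=1/(2m^2)$, the number of such $v$ is at most
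\[
(2m^2)^{m^2\delta n}\big(m-\tfrac12\big)^n,
\]
which is at most $e^{-cn}m^n$ by the choice of $\delta$.

\textit{Case 2: $|H|\ge m$.} Now $|H^\perp|\le m$. Writing $k=k_{H^\perp}(v)$, we claim that
\begin{equation}\label{eq:cost}
N(v)\ge t(k+1)/4.
\end{equation}
Any $v_i\notin H^\perp$ pairs nontrivially with some frequent element, so $b(v_i,v_j)\ne0$ for at least $t$ indices $j\ne i$. This gives $N(v)\ge tk/2$, which proves \eqref{eq:cost} when $k\ge1$. If $k=0$, then every $v_i$ lies in $H^\perp$. Hence $H\subseteq H^\perp$, and comparing orders gives $H=H^\perp$. So $H$ contains every $v_i$ and $b$ vanishes on $H$. It follows that $q|_H$ is a homomorphism, and it is nonzero because $N(v)>0$. Then $q$ is nonzero at some frequent element, so $N(v)>t$. This proves the claim.

By \eqref{eq:cost}, and \eqref{eq:generating} with $U=H^\perp$ and $\lambda=\rho^{t/4}$, these tuples contribute at most
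\[
\lambda(m+\lambda m^2)^n\le\lambda e^{nm\lambda}m^n.
\]
As $\lambda$ decays exponentially in $n$, the factor $e^{nm\lambda}$ is bounded, and the lemma follows.
\end{proof}

For an alternating $n\times n$ matrix $C$ and $\alpha\in\Alt(G)$, define the \textit{Gauss sum}
\[
S_C(\alpha)=\frac1{|G|^n}\sum_{f\in G^n}\psi(Q_\alpha(f)),\qquad\text{where}\quad Q_\alpha(f)=\sum_{i<j}C_{ij}\,\alpha(f_i,f_j).
\]

\begin{proposition}\label{prop:moment-formula}
Every $\varepsilon$-balanced $C$-symmetric $n\times n$ matrix $X$ over $R$ satisfies
\[
\Big|\E[\#\Sur(\coker(X),G)]-\sum_{\alpha\in\Alt(G)}S_C(\alpha)\Big|\le Ke^{-cn}.
\]
\end{proposition}

\begin{proof}
A surjection $\coker(X)\to G$ is the same as a generating tuple $f\in G^n$ with $\sum_iX_{ij}f_i=0$ for every $j$. Detecting these $n$ equations with characters gives
\[
\E[\#\Sur(\coker(X),G)]=\frac1{|G|^n}\sum_{\substack{v\in V^n\\ f\text{ generates }G}}T(v),\qquad T(v)=\E\Big[\psi\Big(\sum_{i,j}X_{ij}\phi_j(f_i)\Big)\Big].
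\]
Substituting $X_{ji}=X_{ij}-C_{ij}$ for $i<j$ and using independence, we get
\[
T(v)=\psi\Big(-\sum_{i<j}C_{ij}\phi_i(f_j)\Big)\prod_i\E\big[\psi(q(v_i)X_{ii})\big]\prod_{i<j}\E\big[\psi(b(v_i,v_j)X_{ij})\big].
\]
Lemma~\ref{lem:character} gives $|T(v)|\le\rho^{N(v)}$, so by Lemma~\ref{lem:count} the tuples with $N(v)>0$ contribute at most $Ke^{-cn}$ in absolute value. By Lemma~\ref{lem:isotropic}, the remaining tuples correspond to pairs $(f,\alpha)$ with $f$ generating $G$ and $\alpha\in\Alt(G)$. For these, $-\phi_i(f_j)=\alpha(f_i,f_j)$, so $T(v)=\psi(Q_\alpha(f))$. Finally, a non-generating tuple $f$ has all its entries in a proper subgroup of $G$, so there are at most $K(|G|/2)^n$ of them. Including them changes the total by at most $K2^{-n}$.
\end{proof}

\section{Computing the Moments}\label{sect:gauss}

It remains to decide which Gauss sums survive when $C/h$ has large rank.

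\begin{lemma}\label{lem:gauss}
Let $C=hB$ be alternating, where $h\in\Z$ and $B$ is an $n\times n$ matrix over $R$. Suppose that $\rank(B\bmod p)\ge r$ for each prime $p$ dividing $a/\gcd(a,h)$. Then $S_C(\alpha)=1$ if $h\alpha=0$, and $|S_C(\alpha)|\le2^{-r}$ otherwise.
\end{lemma}

\begin{proof}
If $h\alpha=0$, then $Q_\alpha=0$. Otherwise the homomorphism $y\mapsto h\alpha(y,\,\cdot\,)$ from $G$ to $G^*$ is nonzero, and we may choose $y$ so that $\chi=h\alpha(y,\,\cdot\,)$ has prime order $p$. The image of $\chi$ is a copy of $\F_p$ inside $hR$, so $p$ divides $|hR|=a/\gcd(a,h)$.

For $u\in R^n$, write $f+uy=(f_i+u_iy)_i$. Since $\alpha$ and $C$ are alternating,
\[
Q_\alpha(f+uy)-Q_\alpha(f)=\sum_{i,j}u_iC_{ij}\,\alpha(y,f_j)=\sum_iu_i\sum_jB_{ij}\,\chi(f_j).
\]
Replace $f$ by $f+uy$ in the definition of $S_C(\alpha)$ and average over $u$. The only terms that remain are those $f$ for which $B$ kills the vector $(\chi(f_j))_j$. For uniform $f$, this vector is uniform in $\F_p^n$. Hence $|S_C(\alpha)|\le p^{-\rank(B\bmod p)}\le2^{-r}$.
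\end{proof}

Proposition~\ref{prop:moment-formula}, Lemma~\ref{lem:gauss}, and the count \eqref{eq:torsion} together yield:

\begin{theorem}\label{thm:effective}
Let $G$ be a finite abelian group killed by $a$, and let $\varepsilon>0$. There are $K,c>0$, depending only on $a,G,\varepsilon$, such that for all $C,h,r$ as in Lemma~\ref{lem:gauss} and every $\varepsilon$-balanced $C$-symmetric $n\times n$ matrix $X$ over $\Z/a\Z$,
\[
\Big|\E[\#\Sur(\coker(X),G)]-|\wedge^2(G[h])|\Big|\le Ke^{-cn}+|\wedge^2G|\,2^{-r}.
\]
\end{theorem}

\begin{remark}
If the cokernel of $B$ over $R/R[h]\cong\Z/(a/\gcd(a,h))\Z$ is generated by $g$ elements, we may take $r=n-g$. This gives the bound $K(e^{-cn}+2^{g-n})$ of \cite[Theorem 6.6]{Gor26}. (The ring is printed there as $\Z/\gcd(a,h)\Z$. We read it as $R/R[h]$, following \cite[Corollary 6.4]{Gor26}, from which that theorem is derived.)
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:intro-moments}]
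Let $a$ be the exponent of $G$. For each of the rings in the theorem we have $R/aR=\Z/a\Z$. Reduction modulo $a$ preserves $\varepsilon$-balancedness and does not change $\#\Sur(\coker(X_n),G)$. For a prime $p\mid a$, the cokernel of $B_n\bmod p$ has dimension at most $g_n$. So Theorem~\ref{thm:effective} applies with $r=n-g_n$, and its right hand side tends to $0$.
\end{proof}

When $h=1$ the limiting moments all equal $1$, and Theorem~\ref{thm:wood} gives the weak convergence statement of \cite[Corollary 6.7]{Gor26}:

\begin{corollary}\label{cor:weak}
In the setting of Theorem~\ref{thm:intro-moments}, suppose $h=1$. For every $a$ with $R/aR=\Z/a\Z$, the group $\coker(X_n)\otimes\Z/a\Z$ converges in distribution to $\prod_{p\mid a}\Gamma_{CL}^{(p)}\otimes\Z/a\Z$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:intro-result}]
By Nakayama's lemma, $\coker(C_n)$ is generated by $n-\rank(C_n\bmod p)$ elements, so Corollary~\ref{cor:weak} applies. Take $a$ to be $p$ times the exponent of $G$. A finitely generated $\Z_p$-module $M$ then satisfies $M/aM\cong G$ exactly when $M\cong G$. Hence $\PP[\coker(X_n)\cong G]\to\PP[\Gamma_{CL}^{(p)}\cong G]$.
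\end{proof}

\section{Examples}\label{sect:examples}

Proposition~\ref{prop:moment-formula} places no condition on $C$, so it also applies when the rank of $C$ stays bounded.

\begin{example}[Symmetric matrices]
If $C=0$, every Gauss sum equals $1$, and the $G$-moment is $|\wedge^2G|+O(e^{-cn})$. This is Wood's moment formula for $\varepsilon$-balanced symmetric matrices \cite{Woo17}.
\end{example}

\begin{example}[Sharpness of the rank term]
Let $a=p$ and $G=\F_p^2$, so that each $\alpha$ is a multiple $s\det$ of the determinant. Writing $f_i=(x_i,y_i)$, we find $Q_\alpha(f)=s\,x^\intercal Cy$. For $s\ne0$, averaging over $x$ gives $S_C(\alpha)=\PP[Cy=0]=p^{-\rank C}$. Therefore
\[
\E[\#\Sur(\coker(X),\F_p^2)]=1+(p-1)p^{-\rank C}+O(e^{-cn}),
\]
in agreement with \cite[Section 5]{Gor26}. The case $p=2$ shows that the term $2^{-r}$ in Theorem~\ref{thm:effective} has the right order.
\end{example}

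\end{document}
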